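\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Lk}{\textup{\L}}
\newcommand{\CMV}{\mathsf{CMV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ca}{C_a}

\title[Free and projective metrically complete $\ell$-groups]{Free and projective metrically complete lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

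\begin{document}

\begin{abstract}
We characterise intrinsically the projective objects of every cardinality, and the free objects of every infinite rank, in the infinitary variety of metrically complete unital lattice-ordered groups, or equivalently MV-algebras. The description of the free objects is an arithmetic counterpart of Toru\'nczyk's characterisation of the Hilbert cube and of Shchepin's characterisation of Tychonoff cubes. It implies that every projective object is stably free. We also show that the completions of finitely generated subalgebras of free MV-algebras are classified, up to stable isomorphism, by simple homotopy type.
\end{abstract}

\keywords{Unital $\ell$-group, MV-algebra, metric completeness, free algebra, projective algebra, normal a-space, Hilbert cube, absolute retract, Dugundji space}
\subjclass[2020]{Primary: 06F20. Secondary: 06D35, 08B20, 08B30, 54C55, 57N20}

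\maketitle
\tableofcontents

\section*{Introduction}

Every non-trivial countable Boolean algebra is projective, and the atomless one is free. In uncountable cardinalities, projective and free Boolean algebras are understood through the work of Haydon \cite{Haydon} and Shchepin \cite{Sh76}. For metrically complete unital vector lattices, Yosida duality turns the same two questions into infinite-dimensional topology. Projectives are dual to absolute retracts, and free objects are dual to cubes. These were characterised by Toru\'nczyk \cite{Tor} in countable weight and by Shchepin \cite{Sh79} in uncountable weight.

Without real scalars, arithmetic enters. For unital Abelian $\ell$-groups, or equivalently MV-algebras, the description of the finitely generated projectives was the sixth open problem in Mundici's book \cite{Mundici}. Cabrer \cite{Cabrer} solved it, building on \cite{CM}: they correspond to the contractible rational polyhedra that contain an integer point and satisfy a local condition on denominators.

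Abbadini, Marra and Spada have recently developed the metrically complete theory. In \cite{AMS25} they proved that metrically complete $\ell$-groups are dual to \emph{normal a-spaces}, which are compact Hausdorff spaces whose points have denominators. In \cite{AMS26} they proved that these groups form, up to equivalence, an infinitary variety $\CMV$, and that its free algebra $F_\kappa$ of rank $\kappa$ is dual to the cube $[0,1]^\kappa$ with its natural denominators. This leaves the problem of recognising the free algebras, and their retracts, when no presentation is given. We solve it for all projectives and for all infinite ranks.

Let $A$ be a metrically complete MV-algebra with dual space $X$, and write $X_n$ for the set of points whose denominator divides $n$. Our first result (Theorem~\ref{t:proj}) says, in the separable case, that $A$ is projective if and only if
\begin{enumerate}
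\item $X$ is an absolute retract, and
\item $X_1\neq\emptyset$, and each non-empty open set meets $X_n$ for all large $n$.
\end{enumerate}
In general exactly one more condition is needed: the space $\{(x,n)\mid x\in X_n\}$, compactified by a copy of $X$ at infinity, must be a Dugundji space.

Our main result (Theorem~\ref{t:free}) recognises $F_\kappa$ for every infinite $\kappa$, both algebraically and geometrically. For uncountable $\kappa$ it reads as follows. A projective algebra with $\kappa$ generators is free of rank $\kappa$ if and only if, for each $n\geq0$, every non-empty intersection of fewer than $\kappa$ open subsets of $X_n$ has more than one point and contains a point of denominator $n$. For $\kappa=\omega$ one adds a general position condition. Consequently, for an algebra $A$ with at most $\kappa$ generators,
\[
A\text{ is projective}\iff A\sqcup F_\kappa\cong F_\kappa .
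\]
This fails for ordinary MV-algebras (Remark~\ref{r:triod}). We also classify a large class of separable algebras up to stable isomorphism, and show that no free algebra of infinite rank has an invariant state. Free algebras of finite rank, where the sets $X_n$ are finite and their cardinalities are invariants, are not characterised here.

The core of the argument is a uniqueness theorem, with parameters, for denominator functions on Hilbert cube manifolds (Theorem~\ref{t:unique}). The closest earlier work we know is that of Curtis and van Mill \cite{CvM} on zero-dimensional dense countable unions of Z-sets in the Hilbert cube. Here it is not enough to match the unions: each set $X_n$ must go onto its counterpart. These sets become dense at no prescribed rate, and matching some of them may destroy the density of the others. We therefore match all of them at once, approximately, while protecting a countable compact set that witnesses density. We then pass to the limit by approximate intertwining, in the manner of Elliott \cite{Elliott}. The reductions to the separable case adapt the methods of Haydon and Shchepin. The topological theorems we use, notably that of Toru\'nczyk and West \cite{TW}, are stated in Section~\ref{s:unique}.

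\section{Preliminaries on a-spaces}

We put $\N=\{1,2,\dots\}$, $\Nz=\N\cup\{0\}$, $I=[0,1]$ and $Q=I^\N$. We write $\Lk_n=\{0,\frac1n,\dots,1\}$ for $n\in\N$, and $\Lk_0=I$. Maps are continuous. An \emph{absolute retract} is a retract of a cube $I^S$.

The \emph{denominator} $\den x$ of $x\in I^S$ is the least $n\in\N$ with $x\in\Lk_n^S$, and is $0$ if there is none. By an \emph{a-space} we always mean a normal a-space in the sense of \cite{AMS25}. Up to denominator-preserving homeomorphism, these are the closed subsets of cubes. For $n\in\Nz$ put
\[
X_n=\{x\in X\mid \den x\text{ divides }n\}.
\]
Thus $X_0=X$, and $X_n$ is closed and zero-dimensional for $n\in\N$. An \emph{a-map} is a map $f\colon X\to Y$ with $f(X_n)\subseteq Y_n$ for all $n$. Limits of a-spaces are topological limits, with denominators given by least common multiples. The terminal a-space is a point of denominator $1$.

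An \emph{algebra} is a metrically complete MV-algebra. Mundici's functor $\Gamma$ translates all our results into results on metrically complete unital $\ell$-groups. We write $\Ca(X)$ for the algebra of a-maps $X\to I$, and $\Max A$ for the a-space of homomorphisms $A\to I$.

\begin{theorem}[{\cite[Thms.~7.7 and 7.10]{AMS25}, \cite[Secs.~4 and 6]{AMS26}}]\label{t:dual}
Algebras and MV-homomorphisms form an infinitary variety $\CMV$, which is dual to the category of a-spaces via $\Max$ and $\Ca$. Its free algebras are $F_\kappa=\Ca(I^\kappa)$. An MV-subalgebra of $\Ca(X)$ is dense if it separates points and the denominator of each point is the least common multiple of the denominators of the values at that point.
\end{theorem}

If $V\subseteq W$ is closed, the image of $\Ca(W)\to\Ca(V)$ is dense and complete, so it is all of $\Ca(V)$. Hence a-maps into cubes extend from closed subsets. Also, $A$ is generated by $\kappa$ elements if and only if $\Max A$ embeds in $I^\kappa$ as an a-space. For infinite $\kappa$ this means that $\Max A$ has weight at most $\kappa$, since the weight then bounds the density of $\Ca(\Max A)$. An algebra is \emph{projective} if homomorphisms out of it lift along surjections, that is, if it is a retract of a free algebra.

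\begin{definition}
An a-map $p\colon X\to B$ is \emph{a-soft} if, for every a-space $W$, closed $V\subseteq W$, and a-maps $u\colon V\to X$, $v\colon W\to B$ with $pu=v|_V$, there is an a-map $w\colon W\to X$ extending $u$ with $pw=v$. The same property for compact Hausdorff spaces and arbitrary maps defines \emph{soft} maps.

Regard $\Nz$ as the one-point compactification of $\N$, with $0$ at infinity, and put
\[
X^\sharp=\{(x,n)\in X\times\Nz\mid x\in X_n\}.
\]
This is a compact space. We call $p$ \emph{a-open} if the induced map $p^\sharp\colon X^\sharp\to B^\sharp$ is an open surjection.
\end{definition}

The class of a-soft maps is closed under composition, pullback, and limits of continuous well-ordered chains. Projections $B\times I^S\to B$ are a-soft, and any $p\colon X\to B$ embeds in one of them. So $p$ is a-soft if and only if $X$ is a retract of $B\times I^S$ by an a-map over $B$. Similarly, $p$ is soft if and only if there is a continuous such retraction. In particular, $A$ is projective if and only if the map from $\Max A$ to the point is a-soft.

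\begin{lemma}\label{l:nec}
Every a-soft map is soft and a-open.
\end{lemma}
\begin{proof}
Let $r\colon B\times I^S\to X$ be a retraction over $B$ that is an a-map. Then $p$ is soft. The projection $\pi\colon B\times I^S\to B$ is a-open, since each non-empty open subset of $I^S$ meets $\Lk_n^S$ for all large $n$. Now use $p^\sharp(U)=\pi^\sharp((r^\sharp)^{-1}U)$ for $U\subseteq X^\sharp$.
\end{proof}

For $b\in B$ we write $X(b)$ and $X_n(b)$ for the fibres of $X$ and $X_n$ over $b$. Suppose that $X$ and $B$ are metrizable. Then $p$ is a-open precisely when the sets $X_n(b)$ are non-empty and depend continuously on $(b,n)\in B^\sharp$ in the Hausdorff metric $\dH$. In that case, uniform continuity gives
\begin{equation}\label{e:dense}
\sup_{b\in B_n}\dH\bigl(X_n(b),X(b)\bigr)\longrightarrow0\qquad(n\to\infty).
\end{equation}
We say that $E$ is \emph{$\eta$-dense} in $F$ if every point of $F$ has distance less than $\eta$ from $E$.

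\section{Projective metrically complete MV-algebras}

\begin{proposition}\label{p:soft}
An a-map $p\colon X\to B$ between metrizable a-spaces is a-soft if and only if it is soft and a-open.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{l:nec}. For the other, embed $X$ over $B$ in $W=B\times Q$, and give $Q$ the metric $d(q,q')=\sum_i2^{-i}|q_i-q_i'|$. Call a map $r\colon W\to Q$ an \emph{$N$-retraction} if
\begin{itemize}
\item $r(b,q)\in X(b)$ always, and $r(b,q)=q$ for $(b,q)\in X$;
\item $r(b,q)\in X_n(b)$ whenever $1\leq n\leq N$ and $(b,q)\in W_n$.
\end{itemize}
By softness there is a $0$-retraction $\rho$. Put $\delta_0=2$. For $j\geq1$ choose $\delta_j>0$ such that $d(q,q')\leq2\delta_j$ implies $d(\rho(b,q),\rho(b,q'))\leq2^{-j}$. By \eqref{e:dense} there are $0=N_0<N_1<\cdots$ such that $X_n(b)$ is $\delta_j$-dense in $X(b)$ for $n>N_j$ and $b\in B_n$.

Starting with $r_0=\rho$, we construct $N_j$-retractions $r_j$ with $d(r_{j+1},r_j)\leq2^{-j}$. Given $r_j$, put
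\[
V=X\cup W_1\cup\dots\cup W_{N_j},\qquad Z=W_1\cup\dots\cup W_{N_{j+1}}.
\]
For $w=(b,q)\in Z$ let $\Phi(w)=X_{\den w}(b)$. This multifunction is lower semicontinuous. Indeed, let $w_k=(b_k,q_k)\to w$ in $Z$. Passing to a subsequence, we may assume that all $w_k$ have the same denominator $m$. Then $\den w$ divides $m$, so $\Phi(w)\subseteq X_m(b)=\lim_kX_m(b_k)=\lim_k\Phi(w_k)$.

On $Z\cap V$ we have $r_j(w)\in\Phi(w)$. On $Z\setminus V$ we have $\den w>N_j$. So $\Phi(w)$ always meets the open $\delta_j$-ball about $r_j(w)$. Take the closure of this intersection for $w\in Z\setminus V$, and $\{r_j(w)\}$ for $w\in Z\cap V$. The result is a lower semicontinuous multifunction with non-empty closed values on the zero-dimensional compactum $Z$. By Michael's theorem \cite{Michael} it has a continuous selection.

Glue this selection to $r_j|_V$, and extend to a map $s\colon W\to Q$. By interpolating linearly between $s$ and $r_j$ in a small neighbourhood of $Z\cup V$, we may assume $d(s,r_j)\leq2\delta_j$ everywhere. Then $r_{j+1}(b,q)=\rho(b,s(b,q))$ is as required.

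The limit of the $r_j$ defines a retraction $W\to X$ over $B$ that is an a-map.
\end{proof}

To pass to arbitrary weights, let $X\subseteq I^\kappa$ be closed and let $\rho\colon I^\kappa\to X$ be a continuous retraction. A map from a product of metrizable compacta to a metrizable space depends on countably many coordinates. So for each $i\in\kappa$ we can fix a countable set $D(i)\subseteq\kappa$ such that the coordinate $\rho_i$ depends only on the coordinates in $D(i)$.

Call $S\subseteq\kappa$ \emph{admissible} if $D(i)\subseteq S$ for all $i\in S$. Admissible sets are closed under unions and intersections, and every countable set lies in a countable admissible set. Write $x|S$ for the restriction of a point, and $X|S$ for the image of $X$ in $I^S$, with the denominators of $I^S$.

\begin{lemma}\label{l:adm}
Let $S$ and $T$ be admissible.
\begin{enumerate}
\item $X|(S\cup T)$ is the pullback of $X|S$ and $X|T$ over $X|(S\cap T)$.
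\item If $S\subseteq T$, then $X|T\to X|S$ is soft. It is a-soft if $\rho$ is an a-map.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\rho$ induces a retraction of $I^S$ onto $X|S$, which is an a-map if $\rho$ is. Thus $X|S$ is defined in $I^S$ by the equations $\rho_i(b)=b_i$ for $i\in S$. This gives (1). For (2), the induced retraction of $I^T$ restricts to a retraction of $(X|S)\times I^{T\setminus S}$ onto $X|T$ over $X|S$.
\end{proof}

Let $P(Y)$ denote the space of Radon probability measures on $Y$. A non-empty compact Hausdorff space $Y$ is a \emph{Dugundji space} if, for every embedding $Y\subseteq W$ in a compact Hausdorff space, there is a map $u\colon W\to P(Y)$ with $u(y)=\delta_y$ for $y\in Y$. It suffices to check this for one embedding in a product of metrizable compacta. In particular, non-empty metrizable compacta are Dugundji. See \cite{Pel,Haydon}.

\begin{theorem}\label{t:proj}
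An algebra $A$ with dual a-space $X$ is projective if and only if the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $X$ is an absolute retract.
\item $X_1\neq\emptyset$, and every non-empty open subset of $X$ meets $X_n$ for all but finitely many $n$.
\item $X^\sharp$ is a Dugundji space.
\end{enumerate}
If $A$ is separable, \textup{(P3)} may be omitted.
\end{theorem}
\begin{proof}
Conditions (P1) and (P2) say that the map from $X$ to the point is soft and a-open. So the separable case is Proposition~\ref{p:soft}. In general, let $X\subseteq I^\kappa$.

($\Rightarrow$). Lemma~\ref{l:nec} gives (P1) and (P2). Let $r\colon I^\kappa\to X$ be a retraction that is an a-map. For $t\in I$ and $n\in\N$, let $\mu_{t,n}$ be the probability measure with barycentre $t$ that is supported on two consecutive points of $\Lk_n$. Put $\mu_{t,0}=\delta_t$. Then $\mu_{t,n}$ is continuous in $(t,n)\in I\times\Nz$, and equals $\delta_t$ for $t\in\Lk_n$. Sending $(z,n)$ to the image of $(\bigotimes_i\mu_{z_i,n})\otimes\delta_n$ under $r^\sharp$ gives a map $I^\kappa\times\Nz\to P(X^\sharp)$ that witnesses (P3).

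($\Leftarrow$). Choose a continuous retraction $\rho\colon I^\kappa\to X$, and a map $u\colon I^\kappa\times\Nz\to P(X^\sharp)$ as in (P3). Let $*$ index the factor $\Nz$, and let $u_i$ be the $i$-th marginal of $u$, for $i\in\kappa\cup\{*\}$. We can choose the countable sets $D(i)$, and a further countable set $D(*)\subseteq\kappa$, so large that for all $i\in\kappa\cup\{*\}$:
\begin{enumerate}[label=(\alph*)]
\item $u_i(z,n)$ depends only on $z|D(i)$ and $n$;
\item if $x\in X$ and $x|D(i)\in\Lk_n^{D(i)}$, then $u_i(x,n)$ is the Dirac measure at the $i$-th coordinate of $(x,n)$.
\end{enumerate}
To obtain (b), fix $i$ and $n$. The points of $X$ satisfying the conclusion form a $G_\delta$ set containing $X_n=\bigcap_{j\in\kappa}\{x\in X\mid x_j\in\Lk_n\}$. By compactness, this $G_\delta$ set contains the intersection of countably many of these closed sets.

From now on we use only admissible sets containing $D(*)$. We claim that $X\to X|S$ is a-open for each such $S$. Let $(b,n)\in(X|S)^\sharp$, and let $z\in I^\kappa$ be any extension of $b$. Apply (b) to a point of $X$ over $b$, and then apply (a). This shows that $u_i(z,n)$ is the Dirac measure at the $i$-th coordinate of $(b,n)$, for all $i\in S\cup\{*\}$. Hence $u(z,n)$ is supported on the fibre of $X^\sharp$ over $(b,n)$. In particular that fibre is non-empty.

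Now let $U$ be an open neighbourhood of $(x,n)$ in $X^\sharp$. For $(b',n')\in(X|S)^\sharp$ near $(x|S,n)$, let $z'$ agree with $b'$ on $S$ and with $x$ elsewhere. Then $u(z',n')$ is near $\delta_{(x,n)}$, so it gives $U$ positive mass. Thus $U$ meets the fibre over $(b',n')$. This proves the claim.

It follows that $X|T\to X|S$ is a-open whenever $S\subseteq T$. If $T$ is countable, this map is a-soft, by Lemma~\ref{l:adm} and Proposition~\ref{p:soft}. For arbitrary $S$ and countable $T$, the map $X|(S\cup T)\to X|S$ is a pullback of $X|T\to X|(S\cap T)$, so it too is a-soft.

Write $\kappa$ as the union of a continuous chain $(S_\alpha)$, starting from a countable admissible set and adding a countable admissible set at each step. The space $X|S_0$ is a metrizable absolute retract and inherits (P2), so its map to the point is a-soft. Composing along the chain, so is the map from $X$ to the point.
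\end{proof}

\begin{remark}
Condition (P3) is not redundant. As $I^{\omega_1}$ is separable, there are pairwise disjoint non-empty finite sets $E_n\subseteq X=I^{\omega_1}\times I$ such that each non-empty open set meets all but finitely many of them. Give the points of $E_n$ denominator $n$, and all other points denominator $0$. This is an a-space satisfying (P1) and (P2). But $X^\sharp$ is a non-metrizable compactification of a countable discrete space. So it is not dyadic, and hence not Dugundji.
\end{remark}

\section{Denominator functions on Hilbert cube manifolds}\label{s:unique}

A closed subset $Z$ of a metric compactum $M$ is a \emph{Z-set} if the identity of $M$ is a uniform limit of maps whose images miss $Z$. A \emph{Z-embedding} is an embedding onto a Z-set. Finite unions and closed subsets of Z-sets are Z-sets. Let $M$ be a compact $Q$-manifold. Its countable compact subsets are Z-sets, and the following hold for every metrizable compactum $C$; see \cite{AC} and \cite[Thms.~18.2 and 19.4]{Chapman}.
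\begin{enumerate}[label=(Z\arabic*)]
\item A map $C\to M$ that is a Z-embedding on a closed subset can be approximated by Z-embeddings that agree with it on that subset.
\item Let $H\colon C\times I\to M$ be a homotopy between Z-embeddings, each of whose tracks lies in a member of an open cover $\mathcal U$. Then there is an isotopy $(g_t)$ of $M$ with $g_0=\mathrm{id}$ and $g_1H_0=H_1$, each of whose tracks lies in a member of $\mathcal U$.
\end{enumerate}
We also use the following case of the theorem of Toru\'nczyk and West \cite[Thm.~2.3]{TW}.
\begin{enumerate}[label=(TW)]
\item Let $X\to B$ be a soft map of metrizable compacta, with $B$ an absolute retract. Suppose that there are pairs of maps $X\to X$ over $B$, arbitrarily close to the identity, with disjoint images. Then $X$ is homeomorphic to $B\times Q$ over $B$.
\end{enumerate}

Fix a compact connected $Q$-manifold $M$ with a metric $d$, and a metrizable a-space $B$.

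\begin{definition}
A \emph{structure} is an a-space $X$ with underlying space $B\times M$ whose projection to $B$ is an a-open a-map. We regard the sets $X_n(b)$ as subsets of $M$. The structure is \emph{generic} if, for all $n\in\N$ and $b\in B_n$, the set $X_n(b)$ is a Z-set without isolated points, and the points of denominator $n$ are dense in it.
\end{definition}

For structures $X$ and $Y$, put
\[
\Delta(X,Y)=\sup\{\dH(X_n(b),Y_n(b))\mid n\in\N,\ b\in B_n\}.
\]
A homeomorphism $g=(g_b)_{b\in B}$ of $B\times M$ over $B$ carries a structure $X$ to a structure $gX$. Put $\|g\|=\sup_{b,m}d(g_b(m),m)$.

\begin{lemma}\label{l:move}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $X$ be a generic structure, $Y$ a structure with $\Delta(X,Y)<\delta$, and $\eta>0$. Then there is a homeomorphism $g$ over $B$ with $\|g\|<\eps$ and $\Delta(gX,Y)\leq3\eta$. The same holds with $\eps=\delta=\infty$.
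\end{lemma}
\begin{proof}
As $M$ is a compact absolute neighbourhood retract, there is $\delta$ such that $\delta$-close maps into $M$ are joined by a homotopy with tracks of diameter less than $\eps$. By \eqref{e:dense}, choose $N$ such that $X_n(b)$ and $Y_n(b)$ are $\eta$-dense in $M$ for all $n>N$ and $b\in B_n$. Put $B'=B_1\cup\dots\cup B_N$.

\emph{Step 1: one fibre.} Fix $b\in B'$. We construct an isotopy $(g_t)$ of $M$, starting at the identity and with tracks of diameter less than $\eps$, such that, whenever $b\in B_n$,
\begin{align}
&\dH\bigl(g_1X_n(b),Y_n(b)\bigr)<2\eta &&\text{if }1\leq n\leq N,\label{e:low}\\
&g_tX_n(b)\text{ is $3\eta$-dense in $M$ for all }t &&\text{if }n>N.\label{e:high}
\end{align}
In this step $n$ ranges over the positive integers with $b\in B_n$.

Let $Z=\bigcup_{n\leq N}X_n(b)$, a zero-dimensional Z-set. For each $n\leq N$ choose a finite $\eta$-dense subset of $Y_n(b)$. For each point $y$ of this subset choose $z_{n,y}\in X_n(b)$ of denominator $n$ with $d(z_{n,y},y)<\delta$. By genericity we can take all these points distinct. For every $z\in Z$ choose $c(z)\in Y_{\den z}(b)$ with $d(z,c(z))<\delta$, taking $c(z_{n,y})=y$.

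Choose a clopen neighbourhood $V_z$ of $z$ in $Z$ that lies in the open $\delta$-ball about $c(z)$ and misses each $X_n(b)$, $n\leq N$, not containing $z$. We take the neighbourhoods of the points $z_{n,y}$ pairwise disjoint, and list them first in a finite subcover. Define $\varphi\colon Z\to M$ by sending a point to $c(z)$, where $V_z$ is the first member of the subcover containing it. Then $\varphi$ is locally constant and $\delta$-close to the inclusion. Moreover $\varphi(X_n(b))$ is an $\eta$-dense subset of $Y_n(b)$ for each $n\leq N$.

There is a homotopy $H$ from the inclusion of $Z$ to $\varphi$, with tracks of diameter less than $\eps$. This also holds if $\eps=\delta=\infty$: the inclusion is homotopic to a nearby locally constant map, and $M$ is path-connected.

Next we choose the set to be protected. Let $E\subseteq M\setminus Z$ be finite and $\eta$-dense in $M$. For $e\in E$ and $n>N$ choose $k_{n,e}\in X_n(b)$ of denominator $n$, with $d(k_{n,e},e)<\eta$ and with $d(k_{n,e},e)\to0$ as $n\to\infty$. This is possible by genericity and \eqref{e:dense}. The set
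\[
K=E\cup\{k_{n,e}\mid n>N,\ e\in E\}
\]
is countable and compact. It misses $Z$, whose points have denominators between $1$ and $N$. Each $K\cap X_n(b)$ with $n>N$ is $2\eta$-dense in $M$.

Apply (Z1) to the map $(Z\times I)\sqcup K\to M$ given by $H$ and the inclusion, keeping it fixed on $(Z\times\{0\})\sqcup K$. We obtain a homotopy $H'$ of Z-embeddings that starts at the inclusion and misses $K$. We may assume that its tracks have diameter less than $\eps$, and that $d(H_1',\varphi)<\eta$.

Let $\mathcal U$ consist of the open sets of diameter less than $\eps$ that either miss $K$ or have diameter less than $\eta$. Apply (Z2) to $H'$ and $\mathcal U$. The resulting isotopy satisfies $g_1|_Z=H_1'$, which gives \eqref{e:low}. It moves the points of $K$ by less than $\eta$, which gives \eqref{e:high}.

\emph{Step 2: nearby fibres.} The same isotopy satisfies \eqref{e:low} and \eqref{e:high} for all $b'$ in a neighbourhood $U_b$ of $b$. Indeed, the isotopy is uniformly continuous and each $g_t$ is onto. So, by \eqref{e:dense}, condition \eqref{e:high} holds on all of $B_n$ for all sufficiently large $n$. Consider one of the finitely many remaining $n$. If $b\notin B_n$, we let $U_b$ miss $B_n$. If $b\in B_n$, we use the continuity of $b'\mapsto X_n(b')$ and $b'\mapsto Y_n(b')$ on $B_n$, together with the compactness of $I$.

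\emph{Step 3: patching.} Since $B'$ is compact and zero-dimensional, it has a finite partition into clopen sets $C_i\subseteq U_{b_i}$. Choose maps $\lambda_i\colon B\to I$ with pairwise disjoint supports, such that $\lambda_i$ is $1$ on $C_i$ and is supported in $U_{b_i}$. Let $(g^i_t)$ be the isotopy belonging to $b_i$. Put $g_b=g^i_{\lambda_i(b)}$ on the support of $\lambda_i$, and $g_b=\mathrm{id}$ elsewhere. Then $\|g\|<\eps$. For $n\leq N$ we have $B_n\subseteq B'$, so \eqref{e:low} applies. For $n>N$ and $b\in B_n$, both $g_bX_n(b)$ and $Y_n(b)$ are $3\eta$-dense in $M$. Hence $\Delta(gX,Y)\leq3\eta$.
\end{proof}

\begin{theorem}\label{t:unique}
Any two generic structures on $B\times M$ are isomorphic as a-spaces over $B$.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be generic. Put $X^j=X$ for even $j$, and $X^j=Y$ for odd $j$. Write $\delta(\eps)$ for the constant in Lemma~\ref{l:move}. We construct numbers $0<\eps_j\leq2^{-j}$ and homeomorphisms $h_j$ over $B$ such that:
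\begin{enumerate}
\item $\Delta(h_jX^j,X^{j+1})<\min\{\delta(\eps_j),2^{-j}\}$;
\item $h_j$ maps $\eps_{j+1}$-close points of a fibre to $2^{-j}$-close points;
\item $\|h_jh_{j+1}\|<\eps_j$.
\end{enumerate}
Take $\eps_0=1$, and obtain $h_0$ from the case $\eps=\infty$ of the lemma. Given $\eps_j$ and $h_j$, choose $\eps_{j+1}$ as in (2). Apply the lemma to the generic structure $X^{j+1}$ and the structure $h_jX^j$. It yields $g$ with $\|g\|<\eps_j$ and with $\Delta(gX^{j+1},h_jX^j)$ as small as we wish. Put $h_{j+1}=h_j^{-1}g$. Then (3) holds. Since $h_j^{-1}$ is uniformly continuous and $X^j=X^{j+2}$, we can also secure (1) for $j+1$.

The map $h_jh_{j+1}h_{j+2}$ is $\eps_j$-close to $h_{j+2}$ by (3), and $2^{-j}$-close to $h_j$ by (2) and (3). So $h_{2j}$ and $h_{2j+1}$ converge uniformly to maps $f$ and $f'$ over $B$. These are mutually inverse by (3). By (1), $f(X_n)\subseteq Y_n$ and $f'(Y_n)\subseteq X_n$ for all $n$.
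\end{proof}

\begin{corollary}\label{c:bundle}
Let $X\to B$ be an a-soft map of metrizable a-spaces, with $B$ an absolute retract. Suppose that:
\begin{enumerate}
\item there are pairs of maps $X\to X$ over $B$, arbitrarily close to the identity, with disjoint images;
\item for $n\in\N$ and $b\in B_n$, the set $X_n(b)$ is a Z-set in $X(b)$ without isolated points, in which the points of denominator $n$ are dense.
\end{enumerate}
Then $X\cong B\times Q$ as a-spaces over $B$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:nec} and (TW), we may regard $X$ as a generic structure on $B\times Q$. The product structure is generic too. Apply Theorem~\ref{t:unique}.
\end{proof}

\section{Recognising the free algebras of infinite rank}

For an infinite cardinal $\kappa$, consider the following condition on an a-space $X$.
\begin{enumerate}[label=(H$_\kappa$)]
\item For each $n\in\Nz$, every non-empty intersection of fewer than $\kappa$ open subsets of $X_n$ has more than one point and contains a point of denominator $n$.
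\end{enumerate}
For uncountable $\kappa$ we shall use it to decompose $X$ into a chain of trivial bundles, following Shchepin's plan for Tychonoff cubes \cite{Sh79}.

\begin{definition}
An a-soft map $Y\to B$ is \emph{rich} if:
\begin{enumerate}[label=(R\arabic*)]
\item it has two continuous sections with disjoint images;
\item for $n\in\N$ and $b\in B_n$, the set $Y_n(b)$ has more than one point and contains a point of denominator $n$.
\end{enumerate}
\end{definition}

Pullbacks of rich maps along a-maps are rich.

\begin{lemma}\label{l:tower}
Let $Y^0\leftarrow Y^1\leftarrow\cdots$ be rich maps of metrizable a-spaces, with $Y^0$ an absolute retract. Then the limit $Y$ is isomorphic to $Y^0\times Q$ over $Y^0$.
\end{lemma}
\begin{proof}
The projections $p_k\colon Y\to Y^k$ are a-soft, and the diameters of their fibres tend uniformly to $0$. Fix a section $\tau$ of $p_{k+1}$. For every section $\sigma$ of $Y^{k+1}\to Y^k$, the map $\tau\sigma p_k$ is a map over $Y^0$, and it is close to the identity when $k$ is large. So (R1) gives condition (1) of Corollary~\ref{c:bundle}.

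Fix $n\in\N$. The fibres of $Y^{k+1}\to Y^k$ are absolute retracts with more than one point, so none lies in the zero-dimensional set $Y^{k+1}_n$. By softness, each point lies on a section. Hence each point of $Y^k_n$ has a neighbourhood over which some section misses $Y_n^{k+1}$. Patch such sections over a clopen partition of $Y^k_n$, and extend by softness to a section $\sigma$ over $Y^k$. This section misses $Y^{k+1}_n$ everywhere, because that set lies over $Y^k_n$. Therefore $\tau\sigma p_k$ misses $Y_n$, and the fibres of $Y_n$ are Z-sets in the fibres of $Y$.

Finally, let $y\in Y_n$. By (R2) and the surjectivity of $Y_n\to Y_n^{k+1}$, the set $Y_n\cap p_k^{-1}(p_ky)$ has more than one point and contains a point of denominator $n$. Letting $k\to\infty$ gives the rest of condition (2) of Corollary~\ref{c:bundle}.
\end{proof}

In the next two lemmas, $\kappa$ is uncountable, $X\subseteq I^\kappa$ satisfies (H$_\kappa$), and admissibility refers to a retraction $I^\kappa\to X$ that is an a-map. If $|T|<\kappa$, then (H$_\kappa$) applies to every non-empty fibre of $X_n\to X|T$.

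\begin{lemma}\label{l:rich}
Let $S$ be admissible with $|S|<\kappa$. There is a countable $E\subseteq\kappa$ such that $X|T\to X|S$ is rich for every admissible $T\supseteq S\cup E$.
\end{lemma}
\begin{proof}
We first find two sections of $X\to X|S$ with disjoint images, by a transfinite argument that is standard in Shchepin's theory; compare \cite[Lem.~3.3]{Chig}. Put $\lambda=|S|+\omega<\kappa$. We construct increasing admissible sets $S_\alpha$ of size at most $\lambda$, for $\alpha<\lambda^+$, and compatible sections $\sigma_\alpha,\sigma_\alpha'$ of $X|S_\alpha\to X|S$. Start with $S_0=S$, and take unions at limits.

Let $C_\alpha$ be the closed set where $\sigma_\alpha$ and $\sigma_\alpha'$ agree, and suppose $b\in C_\alpha$. The fibre of $X$ over $\sigma_\alpha(b)$ contains two distinct points. Choose $S_{\alpha+1}$ so that their restrictions to it differ. By softness, we can lift $\sigma_\alpha$ and $\sigma_\alpha'$ to $X|S_{\alpha+1}$ so that their values at $b$ are these two restrictions. Then $C_{\alpha+1}\subsetneq C_\alpha$.

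A space of weight at most $\lambda$ has no strictly decreasing $\lambda^+$-sequence of closed sets. So the construction stops with some $C_\alpha=\emptyset$. Lift $\sigma_\alpha$ and $\sigma'_\alpha$ to $X$. Their images are disjoint compact sets, so they remain disjoint after projection to some finite set of coordinates. Put these coordinates in $E$.

Now fix $n\in\N$ and $b\in(X|S)_n$. By Lemmas~\ref{l:adm} and~\ref{l:nec}, the map $X_n\to(X|S)_n$ is an open surjection. By (H$_\kappa$) there are distinct $x,x'\in X_n(b)$ with $\den x=n$. Choose a finite set $F$ with $x|F\neq x'|F$ and $\den(x|F)=n$. Coordinates are locally constant on $X_n$. So, by openness, the same $F$ works for all $b'\in(X|S)_n$ near $b$. Finitely many such sets $F$ therefore suffice for all of $(X|S)_n$. Put them in $E$, for every $n$.
\end{proof}

\begin{lemma}\label{l:step}
Let $S$ be admissible with $|S|<\kappa$, and let $i\in\kappa$. There is a countable admissible $T\ni i$ such that $X|(S\cup T)\cong(X|S)\times Q$ over $X|S$.
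\end{lemma}
\begin{proof}
By Lemma~\ref{l:rich}, choose countable admissible sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$, with $i\in T_1$, such that each map
\[
q_k\colon X|(S\cup T_{k+1})\to X|(S\cup T_k)
\]
is rich. Put $T=\bigcup_kT_k$ and $R=S\cap T$. By Lemma~\ref{l:adm}, $q_k$ is the pullback of
\[
q_k'\colon X|(R\cup T_{k+1})\to X|(R\cup T_k)
\]
along $X|(S\cup T_k)\to X|(R\cup T_k)$. This last map is a-soft, so it has a section that is an a-map. Thus $q_k'$ is in turn a pullback of $q_k$, and so it is rich. Lemma~\ref{l:tower} gives $X|T\cong(X|R)\times Q$ over $X|R$. Pull this back along $X|S\to X|R$.
\end{proof}

Write $A[t]=A\sqcup F_1$ for the algebra obtained by freely adjoining a generator $t$ to $A$. Its dual is $\Max A\times I$.

\begin{theorem}\label{t:free}
Let $\kappa$ be an infinite cardinal, and $A$ an algebra with dual a-space $X$. The following are equivalent.
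\begin{enumerate}
\item $A$ is free of rank $\kappa$.
\item $A$ is projective and has at most $\kappa$ generators. Moreover, for every $\eps>0$ and every $S\subseteq A$ with $|S|<\kappa$, there is a homomorphism $h\colon A\to A[t]$ such that $t\in h(A)$ and $d(h(s),s)\leq\eps$ for all $s\in S$.
\item $X$ has weight at most $\kappa$ and satisfies \textup{(P1)--(P3)} and \textup{(H$_\kappa$)}. If $\kappa=\omega$, then in addition every $X_n$ with $n\in\N$ is a Z-set, and there are pairs of maps $X\to X$, arbitrarily close to the identity, with disjoint images.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). We show that the last condition in (2) holds whenever $X=Y\times I^\kappa$ for some a-space $Y$. By compactness, each $s\in S$ oscillates by at most $\eps$ along all but finitely many coordinates of $I^\kappa$. So some coordinate $i$ has this property for all $s\in S$. Let $h$ be dual to the a-map $X\times I\to X$ that replaces the $i$-th coordinate with $t$.

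(2)$\Rightarrow$(3). Theorem~\ref{t:proj} gives (P1)--(P3). Dually, each $h$ as in (2) gives an a-map $e\colon X\times I\to X$ and an element $a\in A$ with $a(e(x,t))=t$.

Let $G$ be an intersection of fewer than $\kappa$ open subsets of $X_n$, and let $x\in G$. Elements of $A$ separate points from closed sets, as McNaughton functions do in a cube. So there is $S\subseteq A$ with $|S|<\kappa$, whose members vanish at $x$, such that $G$ contains every $y\in X_n$ with $s(y)<1$ for all $s\in S$. Take $h$ for this $S$ and $\eps=\frac12$. The points $e(x,t)$ with $t\in\Lk_n$ are distinct and lie in $G$. If $\den t=n$, then $\den e(x,t)=n$. This proves (H$_\kappa$).

If $\kappa=\omega$, embed $X$ in $Q$ and let $S$ consist of finitely many coordinates. In this way all the maps $e(-,t)$ can be made as close to the identity as we wish. For two distinct irrational values of $t$, their images are disjoint and consist of points of denominator $0$. This gives the remaining conditions.

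(3)$\Rightarrow$(1). By Theorem~\ref{t:proj}, $A$ is projective. If $\kappa=\omega$, apply Corollary~\ref{c:bundle} with $B$ a point.

If $\kappa>\omega$, embed $X$ in $I^\kappa$ and fix a retraction onto $X$ that is an a-map. Lemma~\ref{l:step} yields a continuous chain $(S_\alpha)_{\alpha\leq\kappa}$ of admissible sets, with $S_0=\emptyset$, $\alpha\in S_{\alpha+1}$ and $|S_\alpha|\leq|\alpha|+\omega$, such that
\[
X|S_{\alpha+1}\cong(X|S_\alpha)\times Q\quad\text{over }X|S_\alpha.
\]
By induction we obtain compatible isomorphisms of a-spaces $X|S_\alpha\cong Q^\alpha$. Since $S_\kappa=\kappa$, we conclude that $X\cong Q^\kappa\cong I^\kappa$.
\end{proof}

\section{Projective metrically complete MV-algebras are stably free}

\begin{corollary}\label{c:stable}
Let $\kappa$ be infinite. An algebra $A$ is projective and has at most $\kappa$ generators if and only if $A\sqcup F_\kappa\cong F_\kappa$.
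\end{corollary}
\begin{proof}
If $A$ is projective with at most $\kappa$ generators, so is $A\sqcup F_\kappa$. The latter satisfies condition (2) of Theorem~\ref{t:free}, by the first paragraph of its proof. Conversely, $A$ is always a retract of $A\sqcup F_\kappa$.
\end{proof}

\begin{remark}\label{r:triod}
Completeness is essential. Let $T\subseteq I^3$ be the union of the three edges at the origin. Its MV-algebra of McNaughton functions is projective \cite{Cabrer}. The coproduct with the free MV-algebra on $\omega$ generators has maximal spectrum $T\times Q$. There the zero set $\{0\}\times Q$ is the common boundary of the three components of its complement. In a free MV-algebra, zero sets are cylinders over polyhedra in finite-dimensional cubes, and these cannot behave in this way. So the coproduct is not free.
\end{remark}

Theorem~\ref{t:unique} also classifies many non-projective algebras after stabilisation.

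\begin{theorem}\label{t:simple}
Let $X$ and $Y$ be metrizable a-spaces that are connected absolute neighbourhood retracts and satisfy \textup{(P2)}. Then
\[
\Ca(X)\sqcup F_\omega\cong\Ca(Y)\sqcup F_\omega
\]
if and only if $X\times Q$ and $Y\times Q$ are homeomorphic. If $X$ and $Y$ are polyhedra, this holds if and only if they are simple homotopy equivalent.
\end{theorem}
\begin{proof}
Necessity follows from duality. By Edwards' theorem \cite[Thm.~44.1]{Chapman}, $X\times Q$ is a $Q$-manifold. Its denominators form a structure over the point, by (P2). This structure is generic, because $(X\times Q)_n=X_n\times\Lk_n^\N$. The same holds for $Y\times Q$, so Theorem~\ref{t:unique} gives sufficiency. The last statement follows from the theorem of West and Chapman that compact polyhedra are simple homotopy equivalent if and only if their products with $Q$ are homeomorphic; see \cite{Chapman}.
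\end{proof}

This applies to the completions of all finitely generated subalgebras of free MV-algebras. Indeed, by Theorem~\ref{t:dual}, the completion of the subalgebra generated by the coordinates of a McNaughton map $f\colon I^m\to I^k$ is $\Ca(f(I^m))$. The image $f(I^m)$ is a connected polyhedron, and it inherits (P2) from $I^m$.

Our last application concerns states, which correspond to Radon probability measures on the dual space \cite{Mundici}. An automorphism of $F_m$, for finite $m$, permutes each finite set $\Lk_n^m$. Hence it preserves Lebesgue measure, the limit of the normalised counting measures; see Panti \cite{Panti}. Nothing of this kind survives in infinite rank.

\begin{corollary}
If $\kappa$ is infinite, no state of $F_\kappa$ is invariant under all automorphisms.
\end{corollary}
\begin{proof}
Let $C$ be the Cantor set. Make $X=P(C)$ an a-space by embedding it in a countable power of $I$, through evaluation at the clopen sets. It is compact and convex, so it is an absolute retract. For $n\in\N$, the set $X_n$ consists of the averages of $n$ Dirac measures, and such an average has denominator $n$ when its atoms are distinct. Measures with infinite support have denominator $0$. These facts give (P2) and (H$_\omega$).

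Let $q\colon C\to C$ have finite image and be close to the identity, and let $\nu$ be an atomless probability measure on $C$. For small $t>0$, the maps $\mu\mapsto(1-t)q_*\mu+t\nu$ are close to the identity of $X$. They miss $X_n$ for every $n\in\N$. Their images are disjoint for distinct $t$, since $t$ is the mass of the atomless part. By Theorem~\ref{t:free}, $\Ca(X)\cong F_\omega$. Hence $\Ca(X\times I^\kappa)\cong F_\kappa$.

Homeomorphisms of $C$ act on $X$ by affine automorphisms of a-spaces. An invariant state of $F_\kappa$ would have an invariant marginal on $X$. The barycentre of this marginal would be a probability measure on $C$ invariant under all homeomorphisms, and there is no such measure.
\end{proof}

\end{document}
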